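\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Half}{\mathbb H}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{The topology of $SLE_\kappa$ determines $\kappa$ for $\kappa>4$,\\
and determines the curve exactly when $\kappa\ge 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of a chordal $SLE_\kappa$ can be recovered from its image
under an unknown homeomorphism of $\overline\Half$. For $\kappa\in(4,8)$, the
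image of the range determines $\kappa$, through a frequency which we compute in
closed form. For $\kappa\ge8$, the image of the unparametrized curve determines
the curve itself, up to dilation and reflection. Together these results prove a
conjecture of Yearwood, under every coupling of the two curves. We also show that
the curve cannot be recovered when $\kappa<8$.
\end{abstract}

\section{Introduction}
\subsection{Initial Overview}

Chordal $SLE_\kappa$, defined by Schramm \cite{Sch}, is the random curve $\eta$
from $0$ to $\infty$ in $\overline\Half$ whose Loewner driving function is
$\sqrt\kappa$ times a standard Brownian motion. It has three phases
\cite{RS,LSW}:
\begin{itemize}
\item for $\kappa\le4$ it is a simple curve which meets $\R$ only at $0$;
\item for $4<\kappa<8$ it touches itself and $\R$, and its range has zero area;
\item for $\kappa\ge8$ its range is all of $\overline\Half$.
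\end{itemize}
In the first phase, any two samples differ by a homeomorphism of
$\overline\Half$. Yearwood \cite{Y} proved that this fails in the other two. For
two independent samples with the same $\kappa$, there is a.s.\ no homeomorphism
matching the ranges if $\kappa\in(4,8)$, and none matching the curves if
$\kappa\ge8$. He conjectured that the same holds for two different parameters
$\kappa_1,\kappa_2>4$. To our knowledge the conjecture has remained open.

Since the topology is random, one can ask what it records. Several reconstruction
theorems are known when lengths are supplied as well. Duplantier, Miller and
Sheffield \cite[Theorem 1.11]{DMS} recover space-filling $SLE$ from the quantum
lengths of its left and right frontiers, and Holden and Sun
\cite[Theorem 1.4]{HS} recover it from their Minkowski contents. Gwynne and
Miller \cite{GM} characterize $SLE$ on a quantum surface by its topology, its
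boundary lengths and a Markov property. In the other direction, Miller, Sheffield
and Werner \cite{MSW} show that for $\kappa\in(4,8)$ the range does not determine
the order in which it is traced. In this paper no lengths, areas or time
parametrization are supplied.

\subsection{Summary of results}

Curves are viewed modulo increasing homeomorphisms of time. A \emph{similarity}
is a map $z\mapsto cz$ or $z\mapsto-c\bar z$ with $c>0$. For each $\kappa>4$ we
will construct a set $\Omega_\kappa$ of curves which has probability one for
$SLE_\kappa$. The first two theorems are deterministic statements about these
sets, so they need no independence assumption.

\begin{theorem}\label{thm1}
Let $\kappa_1\in(4,8)$, $\kappa_2>4$ and $\eta^i\in\Omega_{\kappa_i}$. If a
homeomorphism of $\overline\Half$ takes the range of $\eta^1$ onto the range of
$\eta^2$, then $\kappa_1=\kappa_2$.
\end{theorem}

The invariant behind this theorem is the limiting frequency of a pattern among
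the pieces into which the cut points divide the range. Its value is
\begin{equation}\label{q}
q(\kappa)=1-\sin^2\Big(\frac{\pi\kappa}{4}\Big)
\left[\frac{16}{\kappa^2\sin^2(4\pi/\kappa)}-\frac13\Big(1-\frac{16}{\kappa^2}\Big)\right],
\end{equation}
which is strictly increasing on $(4,8)$. For example, $q(6)=16/27$.

In the space-filling phase the topology records everything that it could.

\begin{theorem}\label{thm2}
Let $\kappa_1,\kappa_2\ge8$ and $\eta^i\in\Omega_{\kappa_i}$. If $\Phi$ is a
homeomorphism of $\overline\Half$ with $\Phi(\eta^1)=\eta^2$ as curves, then
$\Phi$ is a similarity and $\kappa_1=\kappa_2$.
\end{theorem}

These two theorems give Conjecture 1.1 of \cite{Y} (in the numbering of
arXiv:2109.08277).

\begin{corollary}
Let $\kappa_1,\kappa_2>4$ be distinct, and couple an $SLE_{\kappa_1}$ and an
$SLE_{\kappa_2}$ in any way. Almost surely, no homeomorphism of $\overline\Half$
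takes one curve to the other. If $\min(\kappa_1,\kappa_2)<8$, then a.s.\ none
takes one range to the other.
\end{corollary}

The threshold in Theorem \ref{thm2} is sharp, however the sets $\Omega_\kappa$
are chosen.

\begin{theorem}\label{thm3}
Let $\kappa\in(4,8)$. Two $SLE_\kappa$ curves can be coupled so that, almost
surely, a homeomorphism of $\overline\Half$ takes one curve to the other, but no
similarity takes one range to the other.
\end{theorem}

Thus the three phases of $SLE$ are also three levels of topological information.
The topology records nothing for $\kappa\le4$, records $\kappa$ but not the curve
for $4<\kappa<8$, and records the curve up to similarity for $\kappa\ge8$.

The proof of Theorem \ref{thm1} starts from the sequence of types introduced in
\cite{Y}; the decomposition at cut points was studied earlier by Dub\'edat
\cite{Dub}. We compute with it using the welding theorems of \cite{DMS} and the
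stable process of Brownian cone points, which goes back to Le Gall \cite{LG}. For
Theorem \ref{thm2} we show that $\Phi$ is quasiconformal by the classical
length--area method. The main point is to find one partition of time which is
efficient for both curves, whatever the time change between them. We then rule
out a non-conformal differential. Related linearization arguments appear in
\cite{HS} and in Miller and Tian's work on the Brownian sphere \cite{MT}.

As in \cite{Y}, our homeomorphisms are defined on all of $\overline\Half$. We do
not answer the following variant.

\begin{question}
For $\kappa\in(4,8)$, does the range determine $\kappa$ when it is viewed as an
abstract topological space?
\end{question}

\section{Preliminaries}

We write $|E|$ for Lebesgue measure in $\R$ or $\C$. For $\kappa\in(4,8)$ we put
\[
p=\frac\kappa4,\qquad \alpha=p-1,\qquad \beta=2-p,\qquad
\theta=\frac\pi p,\qquad \gamma^2=\frac{16}{\kappa}.
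\]
Note that $\alpha+\beta=1$ and $\theta\in(\pi/2,\pi)$.

Let $K$ be the range of an $SLE_\kappa$ curve $\eta$ with $\kappa\in(4,8)$. A
\emph{boundary bubble} is a component of $\overline\Half\setminus K$ which meets
$\R$. Let $\widehat K$ be the complement in $\overline\Half$ of all boundary
bubbles. A \emph{bead} is a component of the interior of $\widehat K$ in $\C$.

\begin{lemma}\label{outer}
Almost surely, $\widehat K$ is the closed region between two simple curves
$\eta^L,\eta^R$ from $0$ to $\infty$, with $\eta^L\cap\R=K\cap(-\infty,0]$ and
$\eta^R\cap\R=K\cap[0,\infty)$. They visit their common points in the same order,
and these points accumulate at $0$ and $\infty$. In particular, each bead is a
Jordan domain bounded by an arc of $\eta^L$ and an arc of $\eta^R$ with the same
endpoints, and the beads are totally ordered.

Given $(\eta^L,\eta^R)$, the curve $\eta$ is the concatenation of independent
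$SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ curves, one in each bead, running
between these endpoints. Each of them is conformally invariant, is continuous up
to its target, and visits the whole boundary of its bead.
\end{lemma}

\begin{proof}
See \cite[Theorem 1.4 and Proposition 7.31]{IG1} and \cite{IG3}. The curve
$\eta^L$ is an $SLE_{\gamma^2}(\gamma^2-4;\frac{\gamma^2}2-2)$. Given $\eta^L$,
the curve $\eta^R$ is an $SLE_{\gamma^2}(-\frac{\gamma^2}2;\gamma^2-4)$ in the
domain to its right.
\end{proof}

\begin{lemma}\label{lengths}
On an enlarged probability space, $\eta^L$ and $\eta^R$ can be parametrized by
$[0,\infty)$ so that the sets
\[
A^L=\{x:\eta^L(x)\in\R\},\quad A^R=\{y:\eta^R(y)\in\R\},\quad
\mathcal C=\{(x,y):\eta^L(x)=\eta^R(y)\}
\]
are independent and have the following laws.
\begin{enumerate}
\item[(a)] Each of $A^L,A^R$ is the closed range of an $\alpha$-stable
subordinator.
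\item[(b)] $\mathcal C$ is the closed range of a driftless $\beta$-stable process
$Z_t=(x_t,y_t)$ whose jumps lie in $(0,\infty)^2$. The jumps correspond to the
beads.
\item[(c)] Let $(L,R)$ be a Brownian motion from $(0,0)$ with equal variances and
correlation $-\cos\theta$. Then $\mathcal C$ has the law of the set of points
$(-L_t,-R_t)$, where $t$ ranges over the times at which $L$ and $R$ are both at
their running minima.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $\eta$ on an independent quantum wedge of weight $3\gamma^2/2-2$, and
parametrize $\eta^L,\eta^R$ by quantum length. By two applications of
\cite[Theorem 1.2]{DMS}, these curves cut the surface into independent wedges of
weights $\gamma^2-2$, $2-\gamma^2/2$ and $\gamma^2-2$, glued by length; see also
\cite[Section 2]{KMS}. A wedge of weight $w<\gamma^2/2$ is a Poissonian chain of
surfaces, whose boundary lengths are the jumps of a stable process of index
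$1-2w/\gamma^2$ \cite[Section 4.4]{DMS}. This gives (a) and (b). Part (c) is the
description of the weight $2-\gamma^2/2$ wedge in \cite[Theorem 1.9]{DMS}, as the
future of a space-filling curve with boundary length process $(L,R)$. That curve
completes the beads at the simultaneous running minima; see also \cite{GM}.
\end{proof}

We use two classical facts. First, an $a$-stable subordinator a.s.\ passes a
given level $u>0$ by a jump from below $u$ to above $u$. The overshoot has the
law of $uX_a$, where
\begin{equation}\label{overshoot}
\Prob[X_a\in dv]=\frac{\sin\pi a}{\pi}\,\frac{v^{-a}}{1+v}\,dv,\qquad v>0;
\end{equation}
see \cite[Chapter III]{Ber}. Since $\alpha+\beta=1$, the variables $X_\alpha$ and
$1/X_\beta$ have the same law. Second, a centered random walk $S$ from $0$ with
finite positive variance satisfies \cite[Theorem 5.1.7]{LL}
\begin{equation}\label{ruin}
\Prob\Big[\max_{i\le k}S_i\le h\Big]\le C(1+h)k^{-1/2},\qquad h\ge0,\ k\ge1.
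\end{equation}

For Theorem \ref{thm2} we use whole-plane space-filling $SLE_\kappa$ from
$\infty$ to $\infty$, which is defined for all $\kappa>4$ \cite{IG4,DMS}. It is a
continuous surjection $\zeta:\R\to\C$ with $|\zeta(t)|\to\infty$ as
$t\to\pm\infty$. We parametrize it so that $\zeta(0)=0$ and
$|\zeta([s,t])|=t-s$. Almost surely it visits $0$ only once.

\begin{lemma}\label{wholeplane}
\begin{enumerate}
\item[(a)] The law of $\zeta$ is invariant under rotations, and under
$\zeta\mapsto\zeta(t+\cdot)-\zeta(t)$ for each $t$.
\item[(b)] The scalings $\zeta\mapsto c\,\zeta(\cdot/c^2)$ preserve its law and
form a mixing flow.
\item[(c)] $\diam\zeta([0,1])$ has moments of all orders.
\item[(d)] If $\kappa\ge8$, then $D=\C\setminus\zeta((-\infty,0])$ is bounded by
a Jordan curve through $0$ and $\infty$. Given $\zeta|_{(-\infty,0]}$, the curve
$\zeta|_{[0,\infty)}$ is a chordal $SLE_\kappa$ in $D$ from $0$ to $\infty$.
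\end{enumerate}
\end{lemma}

\begin{proof}
The curve is a measurable function of a whole-plane Gaussian free field $h$,
taken modulo a fixed period, and the construction commutes with rotations and
dilations \cite{IG4}. Stationarity of the increments is \cite[Lemma 2.3]{HS}. The
$\sigma$-algebras generated by $h|_{B_r(0)}$ increase to the full
$\sigma$-algebra as $r\to\infty$, and decrease to the trivial one as $r\to0$
\cite[Lemma 2.2]{HS}. Hence dilations act on $h$ as a mixing flow, which gives
(b). Part (c) follows from \cite[Theorem 1.2]{HY}. For (d), see
\cite[Section 1.4.1]{DMS} or \cite[Section 3.6]{GHS}.
\end{proof}

\section{Proof of Theorem 1}

Fix $\kappa\in(4,8)$. Call a bead a \emph{right bead} if its closure meets
$(0,\infty)$, and a \emph{left bead} if its closure meets $(-\infty,0)$. Beads
which are both are the type 3 bubbles of \cite{Y}. The bead corresponding to a
jump time $t$ of $Z$ is a right bead exactly when $[y_{t-},y_t]$ meets $A^R$, and
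a left bead exactly when $[x_{t-},x_t]$ meets $A^L$.

\begin{proposition}\label{frequency}
Almost surely, the right beads can be listed in order as $(V_k)_{k\in\Z}$, and
after each of them there is a first left bead. Let $E_k$ be the event that the
first left bead after $V_k$ is also a right bead, and put $k_j=2^{5^j}$. Then,
almost surely, for every $m\in\Z$,
\[
\lim_{N\to\infty}\frac1N\sum_{j=1}^N\mathbf 1_{E_{k_j+m}}=q(\kappa).
\]
\end{proposition}

The reason is that, for most large $k$, the last endpoint of $V_k$ is much closer
to the next point of $A^R$ than to the next point of $A^L$. From there, the
picture looks like $Z$ and $A^R$ started together at $0$, with a single marked
point on the left. We first compute the relevant probability in that picture, and
return to the proposition afterwards.

\begin{lemma}\label{laplace}
Define $\Psi$ by $\E[e^{-\nu x_t-\lambda y_t}]=e^{-t\Psi(\nu,\lambda)}$. After
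multiplying time by a constant,
\[
\Psi(\nu,\lambda)=\frac{\nu^2+\lambda^2-2\nu\lambda\cos\theta}{\nu^p+\lambda^p}.
\]
\end{lemma}

\begin{proof}
Let $G=\E\int_0^\infty\delta_{Z_t}\,dt$. This is a locally finite measure on the
open quadrant, with Laplace transform $1/\Psi$. Identify $(x,y)$ with
$x+e^{i\theta}y$, so that the quadrant becomes the sector
$\Sigma=\{0<\arg w<\theta\}$. The process $B=L+e^{i\theta}R$ is an isotropic
planar Brownian motion, and by Lemma \ref{lengths}(c) we may take
\[
\mathcal C=\{-B_t:\ B_s-B_t\in\overline\Sigma\text{ for all }s\le t\}.
\]
Let $\sigma$ be the exit time of $B$ from the disc of radius $\epsilon$ about
$0$, and let $\mathcal C'$ be the same set built from
$B_{\sigma+\cdot}-B_\sigma$. Let $\Sigma_\epsilon$ be the set of points of
$\Sigma$ at distance more than $\epsilon$ from $\partial\Sigma$. If
$-B_t\in\Sigma_\epsilon$, then $t>\sigma$, and the constraints with $s\le\sigma$
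hold automatically. So $\mathcal C$ and $\mathcal C'-B_\sigma$ agree in
$\Sigma_\epsilon$.

The measure $\int\delta_{Z_t}dt$ is a local, translation-equivariant function of
$\mathcal C$. Indeed, it is the limit as $\delta\to0$ of a constant times
$\delta^\beta$ times the counting measure on the starting points of jumps with
$x_t-x_{t-}>\delta$. Hence, on $\Sigma_\epsilon$, the measure $G$ equals its
convolution with the uniform law on the circle of radius $\epsilon$. As this
holds for every $\epsilon$, $G$ has a harmonic density $g$.

By scaling, $g$ is homogeneous of degree $\beta-2=-p$, so
$g(re^{i\phi})=r^{-p}(c_1\sin p\phi+c_2\cos p\phi)$. Since $p\theta=\pi$,
nonnegativity near $\phi=0$ and near $\phi=\theta$ forces $c_2=0$. In the
original coordinates, $g$ is therefore a multiple of
\[
\re\,(xe^{-i\theta/2}+ye^{i\theta/2})^{-p}
=\frac1{\Gamma(p)}\re\int_0^\infty t^{p-1}e^{-t(xe^{-i\theta/2}+ye^{i\theta/2})}\,dt.
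\]
Put $u=\nu e^{i\theta/2}$ and $v=\lambda e^{-i\theta/2}$. By Fubini's theorem,
which applies because $p<2$, the Laplace transform of $g$ is a multiple of
\[
\re\int_0^\infty\frac{t^{p-1}\,dt}{(t+u)(t+v)}
=-\frac{\pi}{\sin\pi p}\re\frac{u^{p-1}-v^{p-1}}{u-v}
=-\frac{\pi\sin\theta}{\sin\pi p}\cdot
\frac{\nu^p+\lambda^p}{\nu^2+\lambda^2-2\nu\lambda\cos\theta}.
\]
The last step uses $e^{ip\theta/2}=i$.
\end{proof}

\begin{lemma}\label{value}
Let $T$ be the first time at which $x_t>1$, and put
\[
Q(\epsilon)=\Prob\big[[y_{T-},y_T]\cap(\epsilon+A^R)\neq\emptyset\big].
\]
Then $\lim_{\epsilon\to0}Q(\epsilon)=Q(0)=q(\kappa)$.
\end{lemma}

\begin{proof}
The points $y_{T-}$ and $y_T$ are positive and independent of the closed set
$A^R$, so a.s.\ neither belongs to it. This gives $Q(\epsilon)\to Q(0)$.

By scaling, $Q(0)$ is unchanged if we replace the level $1$ by an independent
exponential level of mean one. Do so, and put $Y=y_{T-}$ and $J=y_T-y_{T-}$. By
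\eqref{overshoot},
\[
Q(0)=\Prob[J>YX_\alpha],
\]
where $X_\alpha$ is independent of $(Y,J)$. The compensation formula gives
\[
\E[e^{-\lambda Y-\mu J}]
=\E\sum_te^{-x_{t-}-\lambda y_{t-}}\big(1-e^{-(x_t-x_{t-})}\big)e^{-\mu(y_t-y_{t-})}
=\frac{\Psi(1,\mu)-\Psi(0,\mu)}{\Psi(1,\lambda)}.
\]
Thus $Y$ and $J$ are independent, and
\[
\E[e^{-\lambda Y}]=\frac{1+\lambda^p}{1-2\lambda\cos\theta+\lambda^2},\qquad
\E[e^{-\mu J}]=\frac{1-2\mu\cos\theta-\mu^{\beta}}{1+\mu^p}.
\]
We pass to moments using the standard integrals
\[
\int_0^\infty\frac{\lambda^{s-1}\,d\lambda}{1-2\lambda\cos\theta+\lambda^2}
=\frac{\pi\sin((1-s)(\pi-\theta))}{\sin\theta\,\sin\pi s},\qquad
\int_0^\infty\frac{\mu^{s-1}\,d\mu}{1+\mu^p}=\frac{\theta}{\sin\theta s},
\]
valid for $0<\re s<2$ and $0<\re s<p$ respectively. Add the first integral at $s$
and at $s+p$, and use $p(\pi-\theta)=\pi\alpha$. For $0<\re s<\beta$ this gives
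\[
\Gamma(s)\E[Y^{-s}]
=\frac{\pi\sin\pi\alpha\,\sin\theta(1-s)}{\sin\theta\,\sin\pi s\,\sin\pi(s+\alpha)}.
\]
Since $\theta\beta=2\theta-\pi$, the second integral gives, for $0<\re s<\alpha$,
\begin{align*}
\Gamma(s)\E[J^{-s}]
&=\theta\left[\frac1{\sin\theta s}-\frac{2\cos\theta}{\sin\theta(s+1)}
+\frac1{\sin\theta(s+2)}\right]\\
&=\frac{\theta\sin\theta\,\sin2\theta}{\sin\theta s\,\sin\theta(s+1)\,\sin\theta(s+2)}.
\end{align*}
We have $1-\E[e^{-\mu J}]=O(\mu^\beta)$ as $\mu\to0$, so $J$ has finite moments of
all positive orders below $\beta$. The formula for $\E[J^{-s}]$ therefore extends
analytically to $-\beta<\re s<\alpha$. Finally, \eqref{overshoot} gives
$\E[X_\alpha^{-s}]=\sin\pi\alpha/\sin\pi(s+\alpha)$.

Multiply these formulas and use $\Gamma(s)\Gamma(-s)=-\pi/(s\sin\pi s)$. For
$0<\re s<\beta$ we obtain
\begin{align*}
\frac1s\,\E\left[\Big(\frac{J}{YX_\alpha}\Big)^s\right]
&=\frac{\theta\sin2\theta\,\sin^2\pi\alpha}
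{\sin\theta s\,\sin\theta(2-s)\,\sin^2\pi(s+\alpha)}\\
&=\theta\sin^2\pi\alpha\;\frac{\cot\theta s+\cot\theta(2-s)}{\sin^2\pi(s+\alpha)}.
\end{align*}
By Mellin inversion, $Q(0)$ is $1/(2\pi i)$ times the integral of this function
along a vertical line in the strip. Substitute $w=\beta-s$ and put
$f(w)=\cot\theta w/\sin^2\pi w$. Using $\theta\beta=2\theta-\pi$ again, we find
\[
Q(0)=\frac{\theta\sin^2\pi\alpha}{2\pi i}\int_{c-i\infty}^{c+i\infty}
\big(f(w)-f(w-2)\big)\,dw,\qquad 0<c<\beta.
\]
The function $f$ decays exponentially in the imaginary direction, so the integral
is evaluated by the residues of $f$ in the strip $c-2<\re w<c$. The poles there
are $0$, $-1$ and $-p$, with respective residues
\[
\frac{\pi^2-\theta^2}{3\pi^2\theta},\qquad
-\frac{\theta}{\pi^2\sin^2\theta},\qquad
\frac1{\theta\sin^2\pi\alpha}.
\]
Hence
\begin{equation}\label{qp}
1-Q(0)=\sin^2\pi\alpha\left[\frac1{p^2\sin^2(\pi/p)}-\frac{1-p^{-2}}3\right],
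\end{equation}
which is \eqref{q}.
\end{proof}

\begin{lemma}\label{monotone}
The function $q$ is strictly increasing on $(4,8)$.
\end{lemma}

\begin{proof}
We show that \eqref{qp} is strictly decreasing in $\alpha=p-1$. Put
$\mathsf s(u)=(\sin u)/u$. Since $p\sin(\pi/p)=\pi\,\mathsf s(\pi/p)$, the bracket
in \eqref{qp} is strictly decreasing in $p\in(1,2]$. It vanishes at $p=2$, so it
is positive on $(1,2)$. This proves the claim for $\alpha\in[1/2,1)$, where
$\sin^2\pi\alpha$ is also decreasing.

For $\alpha\in(0,1/2]$, use $\sin(\pi/p)=\sin(\pi\alpha/p)$ to rewrite \eqref{qp}
as
\[
\left(\frac{\mathsf s(\pi\alpha)}{\mathsf s(\pi\alpha/p)}\right)^2
-\frac{1-p^{-2}}3\sin^2\pi\alpha.
\]
The subtracted term is increasing. The function $\ell(u)=1/u-\cot u$ is positive
and increasing on $(0,\pi)$. So the logarithmic derivative in $\alpha$ of the
ratio, which is $-\pi\ell(\pi\alpha)+\pi p^{-2}\ell(\pi\alpha/p)$, is negative.
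\end{proof}

\begin{proof}[Proof of Proposition \ref{frequency}]
\emph{Step 1: a random walk.} Let $t_0$ be the time at which $y$ passes the first
point of $A^R$ after $1$. Given $t_k$, let $x_{t_k}+a_k$ be the first point of
$A^L$ after $x_{t_k}$, and let $y_{t_k}+b_k$ be the first point of $A^R$ after
$y_{t_k}$. Let $t_{k+1}$ be the time at which $y$ passes $y_{t_k}+b_k$. The times
$t_k$ correspond to consecutive right beads, which we call $V_k$.

Let $\F_k$ be generated by $Z$ up to time $t_k$, by $A^L$ up to $x_{t_k}+a_k$, and
by $A^R$ up to $y_{t_k}+b_k$. Apply the strong Markov property to the three
independent processes in turn, and induct on $k$. This shows that their remaining
parts, translated to the origin, form a copy of $(Z,A^L,A^R)$ independent of
$\F_k$. The first left bead after $V_k$ is the one at which $x$ passes
$x_{t_k}+a_k$. By scaling,
\begin{equation}\label{cond}
\Prob[E_k\mid\F_k]=Q(b_k/a_k).
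\end{equation}

To get from $b_k$ to $b_{k+1}$, first $y$ overshoots a level at distance $b_k$,
and then $A^R$ overshoots the new position of $y$. So the ratios $b_{k+1}/b_k$
are i.i.d., each with the law of an independent product $X_\beta X_\alpha$. By
\eqref{overshoot}, $S_k=\log(b_k/b_0)$ is a \emph{symmetric} random walk with
finite variance. In particular $\sum_kb_k=\infty$, so $t_k\to\infty$. The same
argument applies from any level $1/n$ in place of $1$. Therefore the right beads
are ordered like $\Z$.

\emph{Step 2: the ratio $b_k/a_k$ is small.} The variables
$\xi_k=(x_{t_{k+1}}-x_{t_k})/b_k$ all have the law of $x$ at the time when $y$
passes $1$. For every $t$,
\[
\Prob[\xi_k<\epsilon]\le\Prob[y_t>1]+\Prob[x_t<\epsilon],\qquad
\Prob[\xi_k>\epsilon^{-1}]\le\Prob[y_t\le1]+\Prob[x_t>\epsilon^{-1}].
\]
Taking $t=\epsilon^{\beta/2}$ and $t=\epsilon^{-\beta/2}$ respectively shows that
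both probabilities are $O(\epsilon^{\beta/2})$. Also, $x_{t_k}$ is independent of
$A^L$, so $a_k/x_{t_k}$ has the law of $X_\alpha$. By Borel--Cantelli there is a
constant $C$ such that a.s., for all large $k$, the numbers
$\xi_0,\dots,\xi_{k-1}$ and $a_k/x_{t_k}$ lie in $[k^{-C},k^C]$.

Put $S_k^*=\max_{0\le i<k}S_i$. We have $x_{t_k}=x_{t_0}+\sum_{i<k}b_i\xi_i$, and
$S^*_k=o(k)$ by the law of large numbers. Hence, for all large $k$,
\begin{equation}\label{bounds}
x_{t_k}\ge k^{-C}b_0e^{S_k^*},\qquad
\frac{b_k}{a_k}\le k^{2C}e^{S_k-S_k^*},\qquad x_{t_k}+a_k\le e^k.
\end{equation}
By \eqref{ruin}, applied to $S$ and to its time reversal, each of the events
$\{S_k^*\le k^{1/4}\}$ and $\{S_k^*-S_k\le k^{1/4}\}$ has probability
$O(k^{-1/4})$.

Fix $m$ and put $n_j=k_j+m$, for $j$ large enough that $n_j\geq 1$. The
probabilities above are summable along $(n_j)$, and
$n_{j+1}^{1/4}\sim n_j^{5/4}$. So \eqref{bounds} shows that a.s.\
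$b_{n_j}/a_{n_j}\to0$, and that a.s.\ the event
\[
H_j=\{x_{t_{n_{j+1}}}>x_{t_{n_j}}+a_{n_j}\}
\]
occurs for all large $j$.

\emph{Step 3: averaging.} On $H_j$, the first left bead after $V_{n_j}$ comes no
later than $V_{n_{j+1}}$. Thus $H_j$ and $E_{n_j}\cap H_j$ belong to
$\F_{n_{j+1}}$. L\'evy's conditional Borel--Cantelli lemma gives
$\Prob[H_j^c\mid\F_{n_j}]\to0$ a.s. By \eqref{cond} and Lemma \ref{value},
\[
\Prob[E_{n_j}\cap H_j\mid\F_{n_j}]\to q(\kappa)\quad\text{a.s.}
\]
The strong law for bounded martingale differences now shows that the Ces\`aro
means of $\mathbf 1_{E_{n_j}\cap H_j}$ tend to $q(\kappa)$. Since $H_j$ occurs for
all large $j$, so do those of $\mathbf 1_{E_{n_j}}$. There are only countably many
$m$, which completes the proof.
\end{proof}

For $\kappa\in(4,8)$, let $\Omega_\kappa$ be the set of curves such that both the
range and its mirror image satisfy the first paragraph of Lemma \ref{outer} and
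the conclusion of Proposition \ref{frequency}. The latter does not depend on the
choice of $V_0$, because it holds for all $m$. By reflection symmetry,
$\Omega_\kappa$ has probability one. The curves in $\Omega_\kappa$ for
$\kappa\geq8$, defined in the next section, have range $\overline\Half$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Phi$ take $K^1$ onto $K^2$. Since $K^1\ne\overline\Half$, we have
$\kappa_2<8$. The map $\Phi$ preserves $\R$, so it takes boundary bubbles to
boundary bubbles, $\widehat K^1$ to $\widehat K^2$, and beads to beads. The origin
is the only point of $\widehat K^i\cap\R$ which is not in the closure of a bead,
so $\Phi(0)=0$. A bead $U$ precedes a bead $U'$ exactly when $\overline U$
separates $0$ from $U'$ in $\widehat K^i$, so $\Phi$ preserves the order of the
beads.

After replacing $K^2$ by its mirror image if necessary, $\Phi$ preserves each
half-line. There is then an $m$ such that $\Phi(V^1_k)=V^2_{k+m}$ for all $k$, and
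$E^1_k$ occurs exactly when $E^2_{k+m}$ does. Proposition \ref{frequency} gives
$q(\kappa_1)=q(\kappa_2)$, and Lemma \ref{monotone} gives $\kappa_1=\kappa_2$.
\end{proof}

\section{Proof of Theorem 2}

We isolate two almost sure properties of space-filling $SLE$, and then argue
deterministically.

Let $\zeta:\R\to\C$ be a continuous surjection with $|\zeta(t)|\to\infty$ as
$t\to\pm\infty$ and $|\zeta([s,t])|=t-s$ for all $s<t$. Images of non-overlapping
intervals then meet in null sets. It follows that $|\zeta^{-1}(E)|=|E|$ for open
sets $E$, and hence for all Borel sets. Put
\[
D_n(t)=4^n\big(\diam\zeta([t,t+2^{-n}])\big)^4.
\]
We extend any function $f$ on the unit circle to $\C$ by $f(w)=f(w/|w|)$ and
$f(0)=0$. Call $\zeta$ \emph{regular} if it has the following two properties.
\begin{enumerate}
\item[(R1)] There is $M\in(0,\infty)$ such that, for every compact interval $I$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\int_ID_n(t)\,dt\le M|I|.
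\]
\item[(R2)] For a.e.\ $t$, every continuous function $f$ on the circle satisfies
\[
\lim_{\epsilon\to0}\frac1{\log(1/\epsilon)}\int_\epsilon^1
f\big(\zeta(t+r)-\zeta(t)\big)\frac{dr}r=\frac1{2\pi}\int_0^{2\pi}f(e^{i\phi})\,d\phi.
\]
\end{enumerate}

\begin{lemma}\label{regular}
For every $\kappa>4$, whole-plane space-filling $SLE_\kappa$ is a.s.\ regular.
\end{lemma}

\begin{proof}
By Lemma \ref{wholeplane}, for fixed $t$ the sequence $(D_n(t))_n$ is stationary,
ergodic and square integrable, with a law that does not depend on $t$. Its
Ces\`aro means converge a.s.\ to $M=\E[D_0(0)]$. By the maximal ergodic
inequality, their supremum has finite expectation. By Fubini's theorem, a.s.\ the
convergence holds for a.e.\ $t$ and the supremum is locally integrable in $t$.
Dominated convergence gives (R1).

For fixed $t$, the direction of $\zeta(t+e^{-s})-\zeta(t)$ is a stationary ergodic
process in $s$, and its marginal law is uniform by rotation invariance. Apply the
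ergodic theorem to a countable dense family of functions $f$, and then Fubini's
theorem, to get (R2).
\end{proof}

\begin{proposition}\label{rigid}
Let $\zeta_1,\zeta_2$ be regular, and let $\Phi:O_1\to O_2$ be a homeomorphism
between plane domains. Suppose that $\Phi\circ\zeta_1=\zeta_2\circ\tau$ on
$\zeta_1^{-1}(O_1)$, where $\tau:\zeta_1^{-1}(O_1)\to\zeta_2^{-1}(O_2)$ is an
increasing homeomorphism. Then $\Phi$ is conformal or anticonformal.
\end{proposition}

The time change $\tau$ is not assumed to have any regularity. The next lemma is
what allows this. Let $M$ be a constant for which both curves satisfy (R1), and
write $d_1(J)=\diam\zeta_1(J)$ and $d_2(J)=\diam\zeta_2(\tau(J))$.

\begin{lemma}\label{partition}
Every compact interval $I\subset\zeta_1^{-1}(O_1)$ has a finite partition into
non-overlapping closed intervals $J$ such that
\[
\sum_Jd_1(J)\,d_2(J)\le17\sqrt{M\,|I|\,|\tau(I)|}.
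\]
\end{lemma}

\begin{proof}
We start with one regular curve $\zeta$ and one interval $I$. Let $I^*$ be $I$
extended to the left by its own length, and put
\[
F_n=\int_{I^*}D_n(t)\,dt,\qquad G_n=\sum_{k\ge0}2^{-k}F_{n+k}.
\]
By (R1), the Ces\`aro means of $G_n$ have upper limit at most $4M|I|$.

Consider any partition of $I$ with mesh at most $2^{-n-1}$. If one of its
intervals $J=[u,v]$ has length in $(2^{-m-2},2^{-m-1}]$, then
$J\subset[t,t+2^{-m}]$ for all $t\in[u-2^{-m-2},u]$. Hence
\[
\big(\diam\zeta(J)\big)^4\le4\cdot2^{-m}\int_{u-2^{-m-2}}^uD_m(t)\,dt.
\]
For a given $m$, these ranges of integration are disjoint and lie in $I^*$.
Summing over $J$ and over $m\ge n$ gives
\begin{equation}\label{fourth}
\sum_J\big(\diam\zeta(J)\big)^4\le4\cdot2^{-n}G_n.
\end{equation}

Now put $a=|I|$ and $b=|\tau(I)|$. Choose integers $i,j$ with $a\le2^{-i}<2a$ and
$b\le2^{-j}<2b$. Define $G^1_n$ from $(\zeta_1,I)$ and $G^2_n$ from
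$(\zeta_2,\tau(I))$. The Ces\`aro means of $G^1_{n+i}/a+G^2_{n+j}/b$ have upper
limit at most $8M$, so we can fix a large $n$ for which this sum is at most $9M$.

Cut $I$ into $2^{n+1}$ equal parts. Then cut it further at the preimages under
$\tau$ of the points which divide $\tau(I)$ into $2^{n+1}$ equal parts. The
resulting partition has at most $2^{n+2}$ intervals. Applying \eqref{fourth} to it
and to its image gives
\[
\sum_Jd_1(J)^4\le72Ma^22^{-n},\qquad\sum_Jd_2(J)^4\le72Mb^22^{-n}.
\]
By H\"older's inequality,
$\sum_Jd_1(J)d_2(J)\le2^{(n+2)/2}\,(72Mab\,2^{-n})^{1/2}\le17\sqrt{Mab}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Complex conjugation preserves regularity, so we may assume that $\Phi$ preserves
orientation. Put $C=17\sqrt M$ and $\nu(E)=|\Phi(E)|$.

\emph{Step 1: a length--area inequality.} Let
$R=[x_1,x_2]\times[y_1,y_2]\subset O_1$. The set $E=\zeta_1^{-1}(R)$ is compact,
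with $|E|=|R|$ and $|\tau(E)|=\nu(R)$. For small $\delta$, its closed
$\delta$-neighborhood $E_\delta$ is a finite disjoint union of compact intervals
in $\zeta_1^{-1}(O_1)$. Partition each of them by Lemma \ref{partition}. By
Cauchy--Schwarz, the resulting intervals $J$ satisfy
\[
\sum_Jd_1(J)d_2(J)\le C\sqrt{|E_\delta|\,|\tau(E_\delta)|}.
\]
Let $\ell_y$ be the horizontal segment across $R$ at height $y$. The connected set
$\Phi(\ell_y)$ is covered by those compact sets $\zeta_2(\tau(J))$ for which
$\zeta_1(J)$ meets $\ell_y$. So the distance between its endpoints is at most the
sum of $d_2(J)$ over these $J$. A given $J$ contributes for a set of heights of
measure at most $d_1(J)$. Integrating over $y$ and letting $\delta\to0$, we get,
for every $\lambda>0$,
\begin{equation}\label{lengtharea}
\int_{y_1}^{y_2}|\Phi(x_2+iy)-\Phi(x_1+iy)|\,dy\le C\sqrt{|R|\,\nu(R)}
\le\frac C2\Big(\lambda|R|+\frac{\nu(R)}\lambda\Big).
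\end{equation}

\emph{Step 2: $\Phi$ is quasiconformal.} Let $g\in C^1_c(O_1)$, and take square
grids with mesh tending to zero whose lines are $\nu$-null. For each square,
multiply $\int(\Phi(x_2+iy)-\Phi(x_1+iy))\,dy$ by the value of $g$ at its center,
and sum over the squares. Summation by parts shows that the result tends to
$-\int\Phi\,\partial_xg$. By \eqref{lengtharea},
\[
\Big|\int\Phi\,\partial_xg\,dz\Big|\le\frac C2\int|g|\,\big(\lambda\,dz+\lambda^{-1}d\nu\big),
\]
where $dz$ is area measure. So the distribution $\partial_x\Phi$ is a measure
dominated by $\frac C2(\lambda\,dz+\lambda^{-1}\nu)$ for every $\lambda$. Letting
$\lambda\to\infty$ shows that it has no singular part. Optimizing over rational
$\lambda$ gives $|\partial_x\Phi|^2\le C^2\nu'$ a.e., where $\nu'$ is the density
of the absolutely continuous part of $\nu$. The same holds for $\partial_y\Phi$.

Hence $\Phi\in W^{1,2}_{\rm loc}$. By the Gehring--Lehto theorem it is
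differentiable a.e., and so $\nu'$ equals the Jacobian $J_\Phi$ a.e. Thus $\Phi$
is quasiconformal. In particular, $J_\Phi>0$ a.e.\ and $\nu=J_\Phi\,dz$. For these
facts see \cite[Chapter 3]{AIM}.

\emph{Step 3: $\Phi$ is conformal.} For every compact interval $I$ in the domain
of $\tau$,
\[
|\tau(I)|=|\Phi(\zeta_1(I))|=\int_{\zeta_1(I)}J_\Phi\,dz=\int_IJ_\Phi(\zeta_1(t))\,dt.
\]
So $\tau$ is locally absolutely continuous with $\tau'>0$ a.e., and preimages of
null sets under $\tau$ are null. Therefore a.e.\ $t$ in the domain of $\tau$ has
all of the following properties:
\begin{itemize}
\item $\Phi$ has a differential $Aw=aw+b\bar w$ at $\zeta_1(t)$, with $|b|<|a|$;
\item $t$ is a Lebesgue point of $\tau'$, and $\tau'(t)>0$;
\item the limits in (R2) hold for $\zeta_1$ at $t$, and for $\zeta_2$ at $\tau(t)$.
\end{itemize}
Fix such a $t$. Put $\rho(r)=\tau(t+r)-\tau(t)$ for $0<r\le r_0$, with $r_0$
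small, and let $f(w)=w/\bar w$. Differentiability gives, as $r\to0$,
\[
f\big(\zeta_2(\tau(t)+\rho(r))-\zeta_2(\tau(t))\big)
=f\big(A(\zeta_1(t+r)-\zeta_1(t))\big)+o(1).
\]
Since $t$ is a Lebesgue point, $\int_r^{2r}|\rho'(u)/\rho(u)-1/u|\,du\to0$ as
$r\to0$. Consequently
\[
\int_\epsilon^{r_0}\Big|\frac{\rho'(r)}{\rho(r)}-\frac1r\Big|\,dr=o\Big(\log\frac1\epsilon\Big),
\qquad\log\frac1{\rho(\epsilon)}\sim\log\frac1\epsilon.
\]
Changing variables by $\rho$ in (R2) for $\zeta_2$, and comparing with (R2) for
$\zeta_1$, we conclude that $f$ and $f\circ A$ have the same mean on the unit
circle.

The mean of $f$ is $0$. For $|w|=1$ we have $f(Aw)=(aw^2+b)/(\bar a+\bar bw^2)$.
This expression is holomorphic on the closed unit disc, so its mean is $b/\bar a$.
Hence $b=0$. As $\zeta_1$ pushes Lebesgue measure forward to area, this shows that
$\bar\partial\Phi=0$ a.e.\ in $O_1$. By Weyl's lemma, $\Phi$ is conformal.
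\end{proof}

For $\kappa\ge8$, let $\Omega_\kappa$ be the set of Loewner curves $\eta$ with the
following two properties.
\begin{itemize}
\item We have $\eta=\psi\circ\zeta|_{[0,\infty)}$, where $\zeta$ is regular,
$D=\C\setminus\zeta((-\infty,0])$ is a Jordan domain in the sphere, and
$\psi:D\to\Half$ is conformal (and extended to the boundary).
\item The driving function $W$ of $\eta$ satisfies
$\limsup_{t\to0}|W_t|/\sqrt{2t\log\log(1/t)}=\sqrt\kappa$.
\end{itemize}
By Lemma \ref{wholeplane}(d), Lemma \ref{regular} and the law of the iterated
logarithm, $\Omega_\kappa$ contains a Borel set of probability one.

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\eta^i=\psi_i\circ\zeta_i|_{[0,\infty)}$ as above. The homeomorphism
$\psi_2^{-1}\circ\Phi\circ\psi_1:D_1\to D_2$ satisfies the hypothesis of
Proposition \ref{rigid}. So $\Phi$ is a conformal or anticonformal automorphism of
$\Half$. It fixes $\infty$ and the starting point $0$, so it is a similarity. The
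driving functions are then related by $W^2_t=\pm cW^1_{t/c^2}$. This does not
change the upper limit in the definition of $\Omega_\kappa$, so
$\kappa_1=\kappa_2$.
\end{proof}

\begin{remark}
Theorem \ref{thm2} contains Theorem 2 of \cite{Y}. If the two curves are
homeomorphic, then $(W^2_1,W^2_2,W^2_3)$ lies on one of the curves
$c\mapsto\pm c\,(W^1_{1/c^2},W^1_{2/c^2},W^1_{3/c^2})$ in $\R^3$. These are locally
$\frac25$-H\"older, so they have zero volume. For independent curves the event
therefore has probability zero.
\end{remark}

\begin{remark}
Lemma \ref{regular} and Proposition \ref{rigid} also apply to whole-plane
space-filling $SLE_\kappa$ with $\kappa\in(4,8)$. For every $\kappa>4$, then, the
topology of that curve inside a domain determines the conformal structure of the
domain, up to orientation.
\end{remark}

\section{Proof of Theorem 3}

Fix $\kappa\in(4,8)$. We slide the curve inside one bead, and absorb the motion in
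the two neighboring boundary bubbles.

\begin{proof}[Proof of Theorem \ref{thm3}]
The process $Z$ has infinitely many jumps during $[1,2]$. By Step 1 of the proof
of Proposition \ref{frequency} and its mirror image, only finitely many of them
are left or right beads. So we can choose a bead $U$ with
$\overline U\subset\Half$, as a measurable function of $(\eta^L,\eta^R)$. Its left
arc lies in a single excursion of $\eta^L$ from $\R$, and hence on the boundary of
a single boundary bubble $B^L$. Likewise its right arc lies on the boundary of a
boundary bubble $B^R$. The closures of $B^L$ and $B^R$ are closed Jordan domains.

Let $\psi:U\to\Half$ be a conformal map taking the first and last endpoints of $U$
to $0$ and $\infty$. For $\lambda>0$, put $\Phi_\lambda=\psi^{-1}(\lambda\psi)$ on
$\overline U$. This homeomorphism fixes the two endpoints and preserves each of
the two arcs. Extend it by the identity to the rest of $\partial B^L$ and
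$\partial B^R$. Next extend it to self-homeomorphisms of $\overline{B^L}$ and
$\overline{B^R}$, by identifying each with a disc and extending radially. Finally,
extend it by the identity to the rest of $\overline\Half$. The result is a
homeomorphism $\Phi_\lambda$ of $\overline\Half$ which fixes every point of
$K\setminus\overline U$.

Choose $\lambda$ uniformly in $[1,2]$, independently of $\eta$. The curve
$\Phi_\lambda(\eta)$ differs from $\eta$ only in that its piece in $U$ has been
moved by a conformal automorphism fixing the endpoints. By Lemma \ref{outer}, it
is again an $SLE_\kappa$. It remains to show that a.s.\ no similarity takes $K$ to
$\Phi_\lambda(K)$.

Recall that a closed proper subgroup of $(0,\infty)$ is countable. We have
$\Phi_\lambda(K)\cap\R=K\cap\R$, so any such similarity preserves $K\cap\R$. The
set $K\cap(0,\infty)$ is neither empty nor all of $(0,\infty)$. So only countably
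many similarities preserve $K\cap\R$, and they do not depend on $\lambda$. It is
thus enough to show that $\lambda\mapsto\Phi_\lambda(K)$ is countable-to-one.

Let $K'\subset\overline\Half$ be the range of the image under $\psi$ of the piece
of $\eta$ in $U$. We must show that the closed group $\{\lambda:\lambda K'=K'\}$ is
proper. The curve which traces $K'$ tends to $\infty$ and visits all of $\R$. It
therefore has a segment which joins $(-\infty,0)$ to $(0,\infty)$ and avoids $0$.
This segment meets every ray from $0$ in $\overline\Half$. If $K'$ were invariant
under all dilations, it would be all of $\overline\Half$, which is impossible
because $K$ has zero area.
\end{proof}

\end{document}
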